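\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\best}[1]{\max\nolimits^{#1}}

\begin{document}

\title{The Domains of Equitable and\\ Obviously Strategy-Proof Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small\noindent
Liu and Zeng introduced four merit-based fairness axioms for exchange, EA $\Rightarrow$ EBA $\Rightarrow$ WEBA $\Rightarrow$ EUA. They showed that a rich domain admits an efficient, individually rational and obviously strategy-proof rule satisfying EUA exactly when it is single-peaked. We remove richness and solve the problem for all four axioms. On an arbitrary domain, EUA is attainable for every group of agents if and only if the domain is peak-pit: among any three objects, one is never ranked first or one is never ranked last. On every such domain a new rule, Navigator, attains WEBA. EBA is attainable for every group if and only if one further configuration of four objects is absent, and in that case TTC is obviously strategy-proof and attains EA. If each object is the favorite of some preference, both characterizations hold for a single fixed population. Without that assumption, their fixed-population versions are false.
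\end{abstract}

\section{Introduction}

A mechanism is obviously strategy-proof if, at each move, the worst consequence of following the recommended strategy is at least as good as the best consequence of departing from it \citep{L2017}. In the exchange model of \citet{SS1974}, this is a demanding requirement. With unrestricted preferences, the only efficient, individually rational and strategy-proof rule is Top Trading Cycles (TTC) \citep{M1994}, and TTC is not obviously strategy-proof once there are three agents \citep{L2017}.

Preference restrictions help. \citet{B2019} constructed an obviously strategy-proof rule, Crawler, for single-peaked preferences, and \citet{T2024} characterized all efficient, individually rational and obviously strategy-proof rules on that domain. \citet{T2023} showed that TTC is obviously strategy-proof for single-dipped preferences, and that no larger domain has this property. \citet{GT2025} characterized the domains on which Ma's theorem holds, a question that concerns ordinary strategy-proofness.

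The closest work is that of \citet{LZ2025}. They proposed a hierarchy of axioms, EA $\Rightarrow$ EBA $\Rightarrow$ WEBA $\Rightarrow$ EUA, which reward agents whose endowments are in demand, and they identified two costs of obvious strategy-proofness. Call an axiom \emph{attainable} if some efficient, individually rational and obviously strategy-proof rule satisfies it. The first cost is their main theorem: on a \emph{rich} domain, meaning a path-connected one that contains two completely reversed preferences, EUA is attainable if and only if the domain is single-peaked. The second cost is that on the full single-peaked domain WEBA is attainable, by their rule Designator, while EBA is not if there are four or more agents.

These results leave two gaps. Richness excludes many domains, the single-dipped one among them, so it is unclear how much of the first cost is due to that assumption. The second cost is established on one domain only. We address both gaps with two theorems that assume nothing about the domain. They concern a designer who needs a rule for whichever group of agents comes to trade.

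Theorem~\ref{thm:first} shows that EUA is attainable for every group if and only if the domain is \emph{peak-pit}, and that WEBA is then attainable as well. Peak-pit domains are a central class in the theory of majority voting \citep{F1997,DKK2012,G2025}. They include the single-peaked, single-dipped and single-crossing domains, and they need not come with any ordering of the objects. We construct one rule, \emph{Navigator}, that works on all of them.

Theorem~\ref{thm:second} shows that EBA is attainable for every group if and only if the domain is peak-pit and avoids one configuration of four objects. These are also exactly the domains on which TTC is obviously strategy-proof for every group. The four axioms thus give rise to just two classes of domains.

For a single fixed population, both characterizations hold as soon as each object is ranked first by some preference (Corollaries~\ref{cor:first} and~\ref{cor:second}). This assumption is weaker than path-connectedness alone, and the main theorem of Liu and Zeng follows as a special case. Example~\ref{ex:single} shows that the assumption cannot simply be deleted.

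Sections~\ref{sec:model} and~\ref{sec:fair} give the model and the axioms. Sections~\ref{sec:first} and~\ref{sec:second} treat the two costs, and Section~\ref{sec:conclusion} concludes. Proofs are collected in the Appendix.

\section{Model and Preliminaries}\label{sec:model}

There are agents $N=\{1,\dots,n\}$ and objects $O=\{o_1,\dots,o_n\}$, with $n\geq 3$, and agent $i$ owns $o_i$. An \textbf{allocation} is a bijection from $N$ to $O$. A preference $\succ$ is a strict linear order on $O$, with weak part $\succeq$. We write $\best{\succ}S$ for its \textbf{favorite} object in $S\subseteq O$, and we often list objects from best to worst, as in $xyz$. A \textbf{domain} $\D$ is a nonempty set of preferences, and a \textbf{rule} $f$ assigns an allocation to each profile $P=(\succ_1,\dots,\succ_n)\in\D^n$. A rule is \textbf{efficient} if its allocations are Pareto efficient, and \textbf{individually rational} if $f_i(P)\succeq_i o_i$ for all $i$ and $P$.

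For nonempty $S\subseteq O$, the \textbf{market} $S$ consists of the objects in $S$, their owners, and the domain $\D|_S$ of restrictions to $S$ of preferences in $\D$. Rules and their properties are defined in each market in the same way. No relation is imposed between the rules used in different markets. Let
\[
T(S)=\{\best{\succ}S:\ \succ\in\D\}
\]
be the set of possible favorites in $S$.

In \textbf{TTC}, each remaining agent points to her favorite remaining object, and the agents on a cycle leave with the objects they point to. This is repeated until nobody remains. As is well known, the outcome is efficient and individually rational and does not depend on the order in which cycles are removed.

\subsection{Obvious Strategy-Proofness}

\begin{definition}
A rule $f$ is \textbf{obviously strategy-proof} if there are an extensive game form of perfect information and, for each agent $i$ and each $\succ_i\in\D$, a strategy $s_i(\succ_i)$ such that:
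\begin{itemize}
\item[(i)] at every profile $P$, these strategies lead to $f(P)$;
\item[(ii)] at every history where $i$ moves and which can be reached when she plays $s_i(\succ_i)$, each object she may receive by continuing with $s_i(\succ_i)$ is weakly $\succ_i$-preferred to each object she may receive after taking a different action there.
\end{itemize}
\end{definition}

Such a rule is in particular strategy-proof: no agent gains by misreporting her preference.

\subsection{Preference Domains}

\begin{definition}
A domain is \textbf{peak-pit} if every triple of objects contains an object that no preference ranks first in the triple, or an object that no preference ranks last in the triple.
\end{definition}

A domain is \textbf{Arrow single-peaked} if every triple contains an object that is never ranked last in it \citep{A1963,S2019}. It is \textbf{single-peaked} if the objects can be placed on one axis so that the middle object of each triple is never last, and \textbf{single-dipped} if they can be placed so that it is never first.

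A domain is \textbf{minimally rich} if $T(O)=O$. Path-connectedness, as used by \citet{LZ2025}, requires any two objects to be joined by a chain in which consecutive objects are ranked first and second, in both orders, by preferences in $\D$. It therefore implies minimal richness.

\section{Merit-Based Fairness}\label{sec:fair}

The notions in this section are due to \citet{LZ2025}. Given a profile, remove one after another the agents whose favorite remaining object is their own. The agents and objects that are left are \textbf{active}. An active agent \textbf{acclaims} her favorite active object, and the owner of that object is \textbf{acclaimed}. An agent is \textbf{unanimously acclaimed} if all other active agents acclaim her object.

\begin{definition}
A rule satisfies
\begin{itemize}
\item \textbf{equity under acclaims (EA)} if each acclaimed agent receives an active object that she weakly prefers to the endowment of every agent who acclaims her object.
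\end{itemize}
The other three axioms apply only to profiles with exactly two acclaimed agents. At such a profile each of the two acclaims the other's object. A rule satisfies
\begin{itemize}
\item \textbf{equity under bipartite acclaims (EBA)} if both receive their favorite active objects;
\item \textbf{equity under unanimous acclaims (EUA)} if any unanimously acclaimed agent receives her favorite active object;
\item \textbf{weak equity under bipartite acclaims (WEBA)} if it satisfies EUA and at least one of the two receives her favorite active object.
\end{itemize}
An axiom is \textbf{attainable} in a market if some efficient, individually rational and obviously strategy-proof rule for that market satisfies it.
\end{definition}

It is immediate that EA $\Rightarrow$ EBA $\Rightarrow$ WEBA $\Rightarrow$ EUA. TTC satisfies EA. Indeed, once the inactive agents are removed, an agent $j$ who acclaims $o_i$ points to it until $i$ leaves, so $o_j$ is still available when $i$ makes her final choice.

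\section{The First Cost}\label{sec:first}

Our main result identifies the preference restriction behind the first cost.

\begin{theorem}\label{thm:first}
For an arbitrary domain $\D$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\D$ is peak-pit;
\item[\rm(b)] EUA is attainable in every market;
\item[\rm(c)] WEBA is attainable in every market.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:first}. For necessity, we show that a triple violating the peak-pit condition carries one of two patterns. One of them is ruled out by an argument of Liu and Zeng, and the other is the Condorcet cycle.

Most of the work goes into sufficiency. Crawler and Designator move agents along an axis, and a peak-pit domain may have none. We replace the axis by a tree that covers only some of the remaining objects and is rebuilt whenever an object leaves.

\begin{definition}
A tree $\tau$ with vertex set $V$ is \textbf{admissible} for $S$ if $T(S)\subseteq V\subseteq S$ and, for all $\succ,\succ'\in\D$ and $v\in V$:
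\begin{itemize}
\item[(T1)] if $v'\neq v$ lies on the path from $\best{\succ}S$ to $v$, then $v'\succ v$;
\item[(T2)] if $\succ$ and $\succ'$ both rank some one object of $S$ above $v$, then $\best{\succ}S$ and $\best{\succ'}S$ lie in the same component of $\tau-v$.
\end{itemize}
An agent's \textbf{direction} at $v$ is $v$ itself if $v$ is her favorite in $S$. Otherwise it is the neighbor of $v$ on the path to her favorite.
\end{definition}

Condition (T1) is single-peakedness on a tree \citep{D1982}. Condition (T2) also constrains the objects outside the tree. It says that agents with different directions at $v$ have no improvement over $v$ in common. Hence an agent who is assured of doing at least as well as $v$ has an obvious incentive to report her direction at $v$ truthfully.

\begin{lemma}\label{lem:tree}
If $\D$ is peak-pit, every nonempty $S\subseteq O$ has an admissible tree.
\end{lemma}

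Fix an admissible tree $\tau_S$ for each $S$. In the algorithm below, $S$ is the set of remaining objects, and each remaining agent holds one of them, initially her endowment. To \emph{poll} is to ask each holder of a vertex of $\tau_S$, one at a time, for her direction at the object she holds. We say that she \emph{points} to her answer. If nobody points to her own holding, then two neighbors point to each other's holdings, because a tree has fewer edges than vertices. To \emph{swap} is to let two such agents exchange holdings. Any choice left open is made by a fixed tie-breaking order.

\begin{definition}\label{def:nav}
\textbf{Navigator} is the rule computed by the following algorithm, which starts with $S=O$ and ends when $S$ is empty.
\begin{description}
\item[Stage 0 (Preparation).] Poll. If some agent points to her own holding, she leaves with it, and the stage is repeated with the smaller set $S$. Otherwise go to Stage 1. The set $S$ and its tree stay fixed during Stages 1 and 2.

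\item[Stage 1 (Designation).] Swap and poll, repeatedly, until some agent points to her own holding $o$. Designate the \emph{original owner} $k$ of $o$.

\item[Stage 2 (Priority).] Repeat the following round. Poll, and follow the pointers $p_0,p_1,\dots$ from the holding $p_0$ of agent $k$. If they reach an agent who points to her own holding, go to Stage 3. Otherwise they trace a path $p_0,\dots,p_r$, with $r\geq1$, such that the holder $b$ of $p_r$ points back to $p_{r-1}$.
\begin{itemize}
\item[(i)] Ask $b$ for her direction at $p_{r-1},\dots,p_1$ in turn, stopping at the first $p_s$ where her answer is not $p_{s-1}$. If such a stop occurs, $b$ moves to $p_s$, the holders of $p_s,\dots,p_{r-1}$ each advance one step toward $p_r$, and the round ends.
\item[(ii)] If no stop occurs, ask $k$ for her direction at $p_1,\dots,p_{r-1}$ in turn, stopping at the first $p_t$ where her answer is not $p_{t+1}$. Put $t=r$ if there is none. Then $b$ moves to $p_0$, $k$ moves to $p_t$, and the holders of $p_t,\dots,p_{r-1}$ each advance one step toward $p_r$.
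\end{itemize}

\item[Stage 3 (Completion).] Poll. If some agent points to her own holding, she leaves with it and $S$ is reduced. Otherwise swap. Repeat.
\end{description}
\end{definition}

Navigator builds on earlier ideas. Trading between neighbors on a line appears in \citet{B2019} and \citet{HT2024}, and improving swaps under single-peaked preferences are studied by \citet{BMRS2019}. Favoring the owner of an acclaimed object, and deriving incentives from guarantees on temporary holdings, are ideas from Designator.

\begin{example}
Let the domain be single-peaked on the axis $o_1,o_2,o_3,o_4$, which is then an admissible tree. Agents 1 and 2 have preference $o_4o_3o_2o_1$, and agents 3 and 4 have the reverse. Nobody leaves in Stage 0. In Stage 1, agents 2 and 3 swap, and then, say, agents 1 and 3 swap. Agent 3 now holds her favorite $o_1$, so agent 1 is designated. In Stage 2 the pointers trace $o_2,o_3,o_4$, and agents 1 and 4 exchange holdings over the head of agent 2. Agents $1,2,3,4$ finally receive $o_4,o_3,o_1,o_2$. \hfill$\Box$
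\end{example}

Under minimal richness, the market $O$ alone forces the restriction.

\begin{corollary}\label{cor:first}
Let $\D$ be minimally rich. In the market $O$, EUA is attainable if and only if WEBA is attainable, and this holds if and only if $\D$ is Arrow single-peaked.
\end{corollary}

Suppose that $\D$ also contains two completely reversed preferences. They rank the two outer objects of each triple last, so the object that is never last must be the middle one. Arrow single-peakedness then reduces to single-peakedness \citep[compare][]{P2018}. This gives Theorem~1 of \citet{LZ2025}, with minimal richness in place of path-connectedness.

It is natural to ask whether Theorem~\ref{thm:first} holds for the market $O$ alone, with no assumption at all. It does not.

\begin{example}\label{ex:single}
Let $O=\{w,x,y,z\}$, and let $\D$ consist of the six preferences that rank $w$ second. All six orderings of $\{x,y,z\}$ occur, so $\D$ is not peak-pit. Nevertheless TTC is obviously strategy-proof in the market $O$, as verified in Appendix~\ref{app:second}, and all four axioms are attainable there. The reason is that the owner of $w$ can never be made inactive before the others, and her object serves as a guarantee for them. \hfill$\Box$
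\end{example}

\section{The Second Cost}\label{sec:second}

We now determine when one can go beyond WEBA.

\begin{definition}
Four objects form a \textbf{line} if each is ranked first among the four by some preference in $\D$, and two preferences in $\D$ rank the four in exactly opposite orders. A domain is \textbf{centered} if it is peak-pit and has no line.
\end{definition}

\begin{theorem}\label{thm:second}
For an arbitrary domain $\D$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\D$ is centered;
\item[\rm(b)] EBA is attainable in every market;
\item[\rm(c)] EA is attainable in every market;
\item[\rm(d)] TTC is obviously strategy-proof in every market.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:second}. In the absence of lines, an admissible tree has a vertex $c$ at which an agent's direction reveals her favorite. We begin tracing a trading cycle at $c$. Each agent reached in this way is assured of doing at least as well as $c$, and so can be asked for her favorite.

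Single-dipped domains are centered, since they have $|T(S)|\leq2$ for every $S$. So are all peak-pit domains on three objects. Theorem~\ref{thm:second} therefore contains the positive results on TTC of \citet{T2023} and \citet{B2019}. For minimally rich domains the condition takes an explicit form.

\begin{corollary}\label{cor:second}
Let $\D$ be minimally rich. In the market $O$, the attainability of EBA, the attainability of EA, and the obvious strategy-proofness of TTC are each equivalent to the following condition: the objects can be listed as $c_1,\dots,c_n$ so that, for each $k$, every preference in $\D$ ranks $c_k$ first or second in $\{c_k,\dots,c_n\}$.
\end{corollary}

A minimally rich domain with $n\geq4$ and two completely reversed preferences has a line, so EBA is not attainable on it. This extends Theorem~2 of \citet{LZ2025} from the full single-peaked domain to all of its minimally rich subdomains. The next example shows that both of their costs depend on the reversed pair.

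\begin{example}
Fix $c_1,\dots,c_n$, and let $\D^*$ contain all preferences that satisfy the condition of Corollary~\ref{cor:second}. Inserting $c_{n-1},\dots,c_1$ successively in first or second position shows that $|\D^*|=2^{n-1}$, the size of the full single-peaked domain. For each $k>1$, the domain contains the two preferences that begin with $c_1c_k$ and $c_kc_1$ and continue in increasing order of index. Hence it is path-connected. For $n\geq4$ it is not single-peaked, since $c_1$ would need $n-1$ neighbors on the axis. Yet on $\D^*$ TTC is obviously strategy-proof, and EA is attainable. \hfill$\Box$
\end{example}

\section{Conclusion}\label{sec:conclusion}

When a rule is needed for every group of agents, the fairness compatible with obvious strategy-proofness is as follows.
\begin{center}
\begin{tabular}{lll}
\hline\hline
Domain & Strongest attainable axiom & Rule\\ \hline
Centered & EA & TTC\\
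Peak-pit, with a line & WEBA & Navigator\\
Not peak-pit & None of the four & \\ \hline\hline
\end{tabular}
\end{center}
The same table applies to a single fixed population if the domain is minimally rich.

Two questions remain open. We have not characterized attainability for a single fixed population on domains that are not minimally rich. There our conditions are sufficient, but Example~\ref{ex:single} shows that they are not necessary. Nor have we characterized the domains that admit an efficient, individually rational and obviously strategy-proof rule when no fairness is required. By Example~1 of \citet{LZ2025}, that class is strictly larger than the class of peak-pit domains.

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:tree}}\label{app:tree}

All objects in this proof belong to $S$. Given $V\subseteq S$, call an object \emph{leading} in a triple if it belongs to $V$ or some preference ranks it first in the triple. Call it \emph{trailing} if some preference ranks it last in the triple. Consider the condition
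\begin{equation}\tag{$*$}\label{eq:star}
\text{no triple has three leading objects and three trailing objects.}
\end{equation}
For $V=T(S)$ this is the peak-pit condition. Choose an inclusion-maximal $V$ with $T(S)\subseteq V\subseteq S$ that satisfies \eqref{eq:star}.\footnote{This enlargement is related to the theorem of \citet{G2025} that maximal peak-pit domains are directly connected. We do not use that theorem.}

\medskip\noindent
\textsc{Claim 1}: There is a tree on $V$ satisfying (T1).

\medskip
We attach leaves one at a time, as in \citet{Tr1989}. An \emph{upper set} of $X\subseteq V$ is a set consisting of the $q$ best objects of $X$, for some $q\geq 1$ and some preference in $\D$. We show by induction on $|X|$ that there is a tree on $X$ in which all upper sets of $X$ are connected. This is trivial for $|X|=1$.

Let $|X|\geq2$, and let $x$ be ranked last in $X$ by some preference. The upper sets of $X$ that contain $x$ are nested. Otherwise two of them, $U$ and $U'$, would have $y\in U\setminus U'$ and $z\in U'\setminus U$. Then $x$, $y$ and $z$ would all be trailing in $\{x,y,z\}\subseteq V$, contrary to \eqref{eq:star}. Hence some $y\neq x$ belongs to every upper set of $X$ that strictly contains $\{x\}$. Take the tree on $X\setminus\{x\}$ given by induction, and attach $x$ to $y$. Every upper set of $X$ is connected in the resulting tree.

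Now take $X=V$. The set $\{v'\in V:v'\succeq v\}$ is connected and contains both $\best{\succ}S$ and $v$, so it contains the path between them. This is (T1).

\medskip\noindent
\textsc{Claim 2}: Let $v\in V$ and $\succ_1,\succ_2\in\D$. If the set $W=\{o\in S:o\succ_1v\text{ and }o\succ_2v\}$ is nonempty, then it meets $V$.

\medskip
Say that an object \emph{dominates} another if both $\succ_1$ and $\succ_2$ prefer it. Let $Z$ be the set of undominated objects. Every object outside $Z$ is dominated by one in $Z$, so $W\cap Z\neq\emptyset$. Let
\[
C=\{z\in Z:z\succ_2v\}.
\]
Since $C$ contains $W\cap Z$, the object $\best{\succ_1}C$ belongs to $W\cap T(C)$. Let $u$ be the $\succ_2$-best object of $W\cap T(C)$. We show that $u\in V$.

Suppose not. By the maximality of $V$, there is a triple $\{u,x,y\}$ in which $u$ is never ranked first, and in which some $\succ_3\in\D$ ranks $u$ last. Each of $\succ_1,\succ_2$ ranks $x$ or $y$ above $u$, but $u$ is undominated. So, after naming $x$ and $y$ suitably,
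\begin{equation}\label{eq:cfg}
x\succ_1u\succ_1y,\qquad y\succ_2u\succ_2x,\qquad x\succ_3u,\qquad y\succ_3u.
\end{equation}
For any $x,y$ satisfying \eqref{eq:cfg}, all three objects of $\{x,u,y\}$ are ranked last by some preference, and $x$ and $y$ are ranked first by some preference. Since $\D$ is peak-pit, $u$ is never first in this triple. As $u\in T(C)$, we conclude:
\begin{equation}\label{eq:no}
\text{no pair $x,y\in C$ satisfies \eqref{eq:cfg}.}
\end{equation}

We may assume $x,y\in Z$ in \eqref{eq:cfg}. Indeed, suppose that $y_0\in Z$ dominates $y$. Then $y_0\succ_2u$, and hence $u\succ_1y_0$, because $u\in Z$. If $u\succ_3y_0$, the three preferences rank $\{u,y_0,y\}$ as $uy_0y$, $y_0yu$ and $yuy_0$, which violates the peak-pit condition. So $y_0\succ_3u$, and $y_0$ can replace $y$. The argument for $x$ is symmetric.

Since $y\succ_2u\succ_2v$, we have $y\in C$, and so $x\notin C$ by \eqref{eq:no}. Also $x\neq v$, because $x\succ_1u\succ_1v$. Therefore $v\succ_2x$. The triple $\{x,u,v\}$ is thus ranked $xuv$ by $\succ_1$ and $uvx$ by $\succ_2$. As $v\in V$, all three objects are leading, and $v$ and $x$ are trailing. By \eqref{eq:star}, $u$ is not trailing in this triple. Since $x\succ_3u$, it follows that $u\succ_3v$.

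Let $u^*=\best{\succ_3}C$, so that $u^*\succeq_3y\succ_3u\succ_3v$. Suppose $v\succ_1u^*$. Then $\{x,v,u^*\}$ is ranked $xvu^*$ by $\succ_1$ and $u^*vx$ by $\succ_2$, while $\succ_3$ ranks $v$ last. As $v\in V$, this contradicts \eqref{eq:star}. Hence $u^*\succ_1v$, and $u^*\in W\cap T(C)$.

By the choice of $u$, we have $u\succ_2u^*$. Since $u^*$ is undominated, $u^*\succ_1u$. But now \eqref{eq:cfg} holds with $u^*$ in place of $x$, and $u^*,y\in C$. This contradicts \eqref{eq:no} and proves the claim.

\medskip
To obtain (T2), suppose that $\succ_1$ and $\succ_2$ both rank some object above $v$. By Claim 2 they both rank some vertex $u$ above $v$. By (T1), the paths from their favorites to $u$ avoid $v$. So their favorites lie in the same component of $\tau-v$. \qed

\section{Proof of Theorem~\ref{thm:first}}\label{app:first}

Since WEBA implies EUA, (c) implies (b). We prove that (a) implies (c) and that (b) implies (a).

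\subsection*{Sufficiency}

Consider a terminating procedure that asks agents, one at a time, for their directions at vertices of admissible trees, and then selects an allocation. Truthful answers define a rule. Suppose that after some history agent $i$ is asked for her direction at a vertex $v$ of a tree admissible for $S$. Call this question \emph{secured} if, at every profile whose truthful answers produce that history, $i$ finally receives an object of $S$ that she weakly prefers to $v$.

\begin{lemma}\label{lem:secured}
If every question is secured, the rule is obviously strategy-proof.
\end{lemma}

\begin{proof}
Turn the procedure into a game form by allowing an agent to give an answer only if some preference in $\D$ agrees with it and with all her earlier answers. Then every complete play is the truthful play of some profile. Prescribe truthful answers whenever they are allowed, as they always are for an agent who has been truthful so far.

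Consider a truthful agent with preference $\succ$ who is asked for her direction at $v$. If she remains truthful, the resulting play is the truthful play of a profile at which her preference is $\succ$. So she receives some $o\succeq v$.

If she gives another answer, the resulting play is the truthful play of a profile at which her preference $\succ'$ has a different direction at $v$. So she receives some $o'\in S$ with $o'\succeq'v$. If $o'\succ v$, then $o'\neq v$, and both preferences rank $o'$ above $v$. By (T2) they would have the same direction at $v$, a contradiction. Hence $o\succeq v\succeq o'$.
\end{proof}

Restrictions of peak-pit domains are peak-pit. It therefore suffices to verify the properties of Navigator in the market $O$.

\begin{lemma}\label{lem:nav}
Navigator is well defined, efficient, individually rational and obviously strategy-proof.
\end{lemma}

\begin{proof}
Whenever an agent changes her holding, she moves along the path from that holding toward her favorite remaining object. In Stage 2 this is certified by the poll for those who advance one step, and by the poll and the further answers for $b$ and $k$. By (T1), every move is a strict improvement. Each swap and each completed round moves someone, so the algorithm terminates. The designated agent starts on a vertex and moves only between vertices, so $p_0$ is always defined.

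Holdings only improve, and each agent leaves with her holding. This gives individual rationality. Each agent leaves with her favorite among the objects then remaining. The allocation is therefore that of a serial dictatorship in the order of departure, and it is efficient.

Every question in a poll is secured, because it concerns the agent's current holding. When $b$ is asked about $p_s$ in part (i) of Stage 2, she is certain to end the round at $p_s$ or at a vertex further along the path to her favorite. The same is true when $k$ is asked about $p_t$ in part (ii). These questions are thus secured as well, and Lemma~\ref{lem:secured} applies.
\end{proof}

\begin{lemma}
Navigator satisfies WEBA.
\end{lemma}

\begin{proof}
All possible favorites are vertices of the current tree, so a poll detects every agent who holds her favorite. Hence Stage 0 removes exactly the inactive agents. Let $i$ and $j$ be the only acclaimed agents. During Stages 1 and 2, every remaining agent has favorite $o_i$ or $o_j$. Agent $i$ has favorite $o_j$, and agent $j$ has favorite $o_i$. Let $L$ be the path from $o_i$ to $o_j$ in the tree. Recall that an agent who obtains her favorite keeps it, since holdings only improve.

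Stage 1 cannot end before $o_i$ or $o_j$ changes hands. Consider the first swap involving one of them, say $o_i$. Agent $i$ moves to the neighbor $p$ of $o_i$ on $L$. Her partner points from $p$ to $o_i$, away from $o_j$, and so has favorite $o_i$. Thus Stage 1 ends with this swap. If $p=o_j$, the partner is $j$. Both acclaimed agents then hold their favorites, and WEBA holds.

Otherwise the partner is an agent other than $j$ who acclaims $o_i$, so $j$ is not unanimously acclaimed. It remains to show that $i$ obtains $o_j$. Agent $j$ still holds $o_j$. Hence $o_i$ is the only object held by an agent whose favorite it is, and $i$ is designated.

Suppose that a round of Stage 2 begins with $j$ holding $o_j$ and $i$ holding an interior vertex $p_0$ of $L$, as the first round does. On the segment of $L$ from $p_0$ to $o_j$, nobody holds her favorite. Holders with favorite $o_j$ point forward along $L$, and holders with favorite $o_i$ point backward. Agent $i$ is of the first kind and agent $j$ of the second. So the pointers run along $L$ to the first vertex $p_r$ whose holder $b$ has favorite $o_i$.

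Agent $b$ does not stop in part (i), and agent $i$ does not stop in part (ii). The two therefore exchange holdings, and nobody else moves. Either $p_r=o_j$, or the next round begins in the same situation with $i$ closer to $o_j$. So $i$ eventually obtains $o_j$.
\end{proof}

\subsection*{Necessity}

We use the first-mover argument of \citet{L2017}. Fix a rule, select two preferences for each agent, and consider only profiles made of selected preferences. Call an agent \emph{blocked} if her two preferences can be named $\succ$ and $\succ'$ so that she receives $o$ at some such profile where she has $\succ$, receives $o'$ at some such profile where she has $\succ'$, and $o'\succ o$.

\begin{lemma}\label{lem:blocked}
If every agent is blocked, the rule is not obviously strategy-proof.
\end{lemma}

\begin{proof}
Suppose that some game form and strategies witness obvious strategy-proofness. The selected profiles do not all have the same outcome, so their plays do not all coincide. At the last history common to all these plays, the two strategies of the agent who moves prescribe different actions. From there she may receive $o$ by following the strategy for $\succ$, and $o'$ by following the strategy for $\succ'$. Since $o'\succ o$, this is a contradiction.
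\end{proof}

Suppose that $\D$ is not peak-pit. Then there is a triple in which every object is sometimes first and sometimes last. Label its objects and their owners $1,2,3$.

An ordering of the triple is determined by its first and last objects. View it as an edge between the vertices ``$a$ is first'' and ``$b$ is last.'' The six possible edges form a hexagon, in which ``$a$ is first'' is opposite to ``$a$ is last.'' The orderings in the restricted domain cover all six vertices. A minimal edge cover of a hexagon consists of three disjoint edges, or of two disjoint two-edge paths with opposite midpoints. So, up to relabeling, the restricted domain contains
\[
\{123,\,231,\,312\}\qquad\text{or}\qquad\{123,\,132,\,231,\,321\}.
\]
Let $f$ be an efficient, individually rational and strategy-proof rule for this market that satisfies EUA. In each case we select preferences so that all agents are blocked.

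\medskip\noindent
\textsc{Case 1}: The domain contains $123$, $231$ and $312$.

\medskip
Read labels modulo 3. For agent $i$, select $A_i=(i+1,\,i+2,\,i)$ and $B_i=(i+2,\,i,\,i+1)$. At $(B_1,B_2,B_3)$ the favorites are distinct, so efficiency gives each agent $i$ the object $i+2$.

Next let agents $i$, $i+1$ and $i+2$ have preferences $A_i$, $A_{i+1}$ and $B_{i+2}$. All are active. Agents $i$ and $i+2$ acclaim object $i+1$, whose owner acclaims object $i+2$. By EUA, agent $i+1$ receives object $i+2$. By individual rationality, agent $i+2$ then receives object $i+1$, so agent $i$ keeps object $i$. Since $A_i$ ranks $i+2$ above $i$, agent $i$ is blocked. This holds for each $i$.

\medskip\noindent
\textsc{Case 2}: The domain contains $123$, $132$, $231$ and $321$.

\medskip
This is the argument of Lemma~2 in \citet{LZ2025}, which we include for completeness. Select $\{231,321\}$ for agent 1, $\{132,321\}$ for agent 2, and $\{123,231\}$ for agent 3. Listing the objects received by agents $1,2,3$ in this order, we have
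\begin{align*}
f(231,321,231)&=(1,3,2),\\
f(231,132,123)&=(2,1,3),\\
f(321,132,123)&=(3,2,1).
\end{align*}
The first equality follows from individual rationality and efficiency. In the other two, EUA determines the object of agent 1. At $(231,123,123)$, EUA and individual rationality give object 1 to agent 2. By strategy-proofness she also receives it at $(231,132,123)$, which proves the second equality. Likewise agent 3 receives object 1 at $(321,132,132)$, and hence at $(321,132,123)$, which proves the third.

Each agent $i$ thus keeps her endowment at some selected profile while having the first of her two listed preferences. With the second, agents 1, 2 and 3 can receive objects 3, 3 and 2, respectively. In each case the first preference ranks that object above the endowment, so all three agents are blocked.

\medskip
By Lemma~\ref{lem:blocked}, EUA is not attainable in this market. \qed

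\section{Proofs of Theorem~\ref{thm:second} and Example~\ref{ex:single}}\label{app:second}

TTC is efficient and individually rational and satisfies EA. So (d) implies (c), which implies (b). We prove that (a) implies (d) and that (b) implies (a).

\subsection*{Sufficiency}

Call a vertex $c$ of an admissible tree $\tau$ for $S$ a \emph{center} if each component of $\tau-c$ contains at most one element of $T(S)$. An agent's direction at a center determines her favorite in $S$.

\begin{lemma}\label{lem:center}
If $\D$ has no line, every admissible tree has a center.
\end{lemma}

\begin{proof}
Let $\tau'$ be the smallest subtree containing $T(S)$. Its leaves belong to $T(S)$. Call a vertex of $\tau'$ a \emph{junction} if its degree in $\tau'$ is at least three, or if its degree is two and it belongs to $T(S)$. If there is no junction, then $|T(S)|\leq2$ and any element of $T(S)$ is a center. If there is exactly one junction, it is a center.

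Suppose that $c$ and $c'$ are distinct junctions. Extend the path between them to leaves $a$ and $b$ of $\tau'$, so that it visits $a,c,c',b$ in this order. By (T1), preferences with favorites $a$ and $b$ rank these four objects in opposite orders. Either $c\in T(S)$, or a third branch of $\tau'$ at $c$ contains an element of $T(S)$. In both cases (T1) yields a preference that ranks $c$ first among the four. The same holds for $c'$. So the four objects form a line, a contradiction.
\end{proof}

Let $\D$ be centered. Its restrictions are centered too, so it suffices to consider the market $O$. Let $S$ be the set of remaining objects. By Lemmas~\ref{lem:tree} and~\ref{lem:center}, it has an admissible tree with a center $c$.

Put $x_0=c$. For $s=0,1,\dots$, ask the owner of $x_s$ for her direction at $c$, and let $x_{s+1}$ be the favorite that her answer reveals. Stop as soon as an object repeats. Let the agents on the resulting cycle leave with their favorites, and start again with the remaining objects. This procedure computes TTC.

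Consider the question put to the owner of $x_s$, and any profile consistent with the history so far. For each $q<s$, the favorite remaining object of the owner of $x_q$ is $x_{q+1}$ for as long as that object is present. Hence the first cycle that removes any of $x_0,\dots,x_s$ contains $x_s$. When the owner of $x_s$ leaves, she therefore receives her favorite in a subset of $S$ that contains $x_0=c$. The question is secured, and Lemma~\ref{lem:secured} shows that TTC is obviously strategy-proof.

\subsection*{Necessity}

Suppose that EBA is attainable in every market. By Theorem~\ref{thm:first}, $\D$ is peak-pit. Suppose that it has a line, and label its objects and their owners $1,2,3,4$ so that the two opposite orders are $Q^1=1234$ and $Q^4=4321$. Let $Q^2$ and $Q^3$ be any orderings in the restricted domain with favorites 2 and 3. Let $f$ be an efficient rule for this market that satisfies EBA. The argument below refines that of Theorem~2 in \citet{LZ2025}, which uses six specific single-peaked preferences.

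Select $\{Q^3,Q^4\}$ for agents 1 and 2, and $\{Q^1,Q^2\}$ for agents 3 and 4. For $a\in\{1,2\}$ and $b\in\{3,4\}$, let
\[
P^{ab}=(Q^b,Q^b,Q^a,Q^a).
\]
At $P^{ab}$ all agents are active, and the acclaimed agents are $a$ and $b$. By EBA they exchange endowments, and the other two agents share the other two objects. At $P^{14}$, efficiency gives object 3 to agent 2 and object 2 to agent 3. We check that every agent is blocked.

\begin{itemize}
\item Agent 2 misses her favorite, object 3, at $P^{13}$, where she has $Q^3$. She receives it at $P^{14}$, where she has $Q^4$.

\item Agent 3 misses her favorite, object 2, at $P^{24}$, where she has $Q^2$. She receives it at $P^{14}$, where she has $Q^1$.

\item Agent 1 has $Q^4$ at $P^{24}$ and receives object 1 or 3 there. If she receives 3, she is blocked because with $Q^3$ she misses object 3 at $P^{23}$. If she receives 1, she is blocked because with $Q^3$ she receives object 3 at $P^{13}$, and $Q^4$ ranks 3 above 1.

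\item Agent 4 has $Q^1$ at $P^{13}$ and receives object 2 or 4 there. If she receives 2, she is blocked because with $Q^2$ she misses object 2 at $P^{23}$. If she receives 4, she is blocked because with $Q^2$ she receives object 2 at $P^{24}$, and $Q^1$ ranks 2 above 4.
\end{itemize}
By Lemma~\ref{lem:blocked}, $f$ is not obviously strategy-proof. So EBA is not attainable in this market, a contradiction. \qed

\subsection*{Verification of Example~\ref{ex:single}}

The sufficiency argument above needs an admissible tree with a center only for those sets $S$ that arise during the procedure. For $S=O$, take the star with center $w$. Condition (T1) holds because $w$ is always second. Condition (T2) holds at $w$ because the only object ranked above $w$ is the favorite, and it is automatic at the leaves.

The first cycle does not contain $w$, which is nobody's favorite in $O$. What remains consists of $w$ and at most two other objects, and $w$ is never last in a triple. The restriction of $\D$ to the remaining objects is therefore centered, and Lemmas~\ref{lem:tree} and~\ref{lem:center} supply all later trees. \qed

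\section{Proofs of the Corollaries}\label{app:cor}

\begin{lemma}\label{lem:restrict}
Let $\D$ be minimally rich. If one of the four axioms is attainable in the market $O$, then it is attainable in every market.
\end{lemma}

\begin{proof}
Let $f$ attain the axiom in the market $O$, and fix a market $S$. For each preference in $\D|_S$, choose an extension in $\D$. For each owner of an object outside $S$, fix a preference that ranks her endowment first. By individual rationality, $f$ lets these outside agents keep their endowments. It therefore induces a rule for the market $S$, which is efficient and individually rational.

The outside agents are inactive. So each profile in the market $S$ has the same active agents and the same acclaims as its extension, and the induced rule satisfies the axiom. Finally, fix the strategies of the outside agents in a game form for $f$. This can only shrink the sets of outcomes that the other agents regard as possible, so the induced rule is obviously strategy-proof.
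\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
In a minimally rich domain, every object is sometimes first in every triple that contains it. Such a domain is thus peak-pit if and only if it is Arrow single-peaked. The result follows from Theorem~\ref{thm:first} and Lemma~\ref{lem:restrict}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
If TTC is obviously strategy-proof in the market $O$, then EA, and hence EBA, is attainable there. By Lemma~\ref{lem:restrict} and Theorem~\ref{thm:second}, all three properties are therefore equivalent to $\D$ being centered.

Let $\D$ be centered. Since $T(S)=S$ for every $S$, an admissible tree with center $c$ is a star on $S$. By (T1), every preference ranks $c$ first or second in $S$. Applying this to $O$, then to $O\setminus\{c_1\}$, and so on, produces the list $c_1,\dots,c_n$.

Conversely, suppose that such a list exists. In any set of objects, the one with the smallest index is always ranked first or second. So it is never last in a triple, and no two preferences rank four objects in opposite orders. Hence $\D$ is centered.
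\end{proof}

\end{document}
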